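\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\ty}[2]{{#1}\text{-}{#2}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}

\begin{document}

\title{Full Participation in Multi-Hospital Kidney Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can a kidney exchange platform induce hospitals to enroll all of their patients without paying them? In the standard random graph model, Ashlagi and Roth (2014) make full participation an approximate equilibrium when hospitals are small enough to satisfy a regularity condition, and they conjecture that the condition is unnecessary. I prove the conjecture in a stronger form. A mechanism with two kinds of credits makes full participation an \textit{exact} Bayes--Nash equilibrium of large markets with no regularity condition, and it uses no knowledge of the distribution of blood or tissue types. The fraction of transplants lost is quadratic in the frequency of blood type AB, where the earlier bound is linear. In the worst case over hospital sizes, no mechanism achieves a smaller order.

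\bigskip

\noindent \textbf{JEL Codes}: C78, D47, D82, I11
\end{abstract}

\newpage

\section{Introduction}

Patients reach a kidney exchange through their hospitals, and hospitals care most about their own patients. A hospital can transplant its easy patient--donor pairs internally and send only the hard ones to the platform. This free riding occurs in practice and costs transplants \citep{ar2014,aaafk2019}. On arbitrary compatibility graphs it cannot be prevented without a large loss of efficiency, so the question is what can be done in a typical large market.

The benchmark answer is due to \cite{ar2014}. Under their Bonus mechanism, full participation is an $\varepsilon$-Bayes--Nash equilibrium, with $\varepsilon$ vanishing as the number of hospitals grows. Asymptotically, the mechanism loses at most one transplant for each pair with an AB patient and an O donor. The result requires hospital sizes to be bounded and \textit{strongly regular}. Roughly, a hospital must expect to match internally fewer hard pairs of each type than half its number of pairs of the reverse type. This condition fails for large hospitals, which are the ones best placed to withhold pairs. Ashlagi and Roth conjecture that it can be removed.

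I prove this conjecture and strengthen its conclusion in three ways. First, the equilibrium is exact: whatever pool a hospital draws, it gains nothing by withholding. Second, hospital sizes may be private and need not be bounded, provided that no hospital holds more than a small constant share of the market. An extension covers the remaining size profiles using coarse information about sizes. Third, the loss is of smaller order. If $\mu_{AB}$ is the frequency of blood type AB, the loss per pair is $O(\mu_{AB}^2)$ rather than $O(\mu_{AB})$, and it falls exponentially with hospital size. At conventional parameter values the bound drops from about $0.78\%$ of pairs to about $0.18\%$. I also show that a loss of order $\mu_{AB}^2$ can be unavoidable.

The mechanism keeps accounts in the two scarce resources of the market, which are O donors and AB patients. A hospital earns a credit for each one that it contributes, and spends its credits on its own hard pairs. Unspent credits pass to the next hospital in a random order. Internal exchanges obey the same two budget constraints, so the credits cover anything the hospital could have done with the pairs on its own. Moreover, what a hospital inherits does not depend on what it reports.

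The difficulty is to show that all these promises can be kept at once. Regularity ensures this by assuming that promises are small relative to supply, whereas I promise the entire supply. This works because the credits do not distinguish blood types A and B, and the ratio of A to B is the same among the pairs that earn a credit as among those that spend it. Promises therefore balance on average for every hospital size. A small reserve absorbs the fluctuations, and a lottery over the admission of one hospital outweighs the remaining risk of failure.

After a review of related work, Section \ref{sec:model} describes the game and Section \ref{sec:coop} gives the efficiency benchmark. Section \ref{sec:mech} defines the mechanism and establishes its incentive properties. Section \ref{sec:eff} bounds the loss from above and below. Section \ref{sec:ext} allows for dominant hospitals, and Section \ref{sec:conc} concludes.

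\subsection{Literature}

\cite{rsu2007} describe efficient exchange in large markets in terms of blood types, and the counting argument in Lemma \ref{lem:cut} goes back to them. The model here is that of \cite{ar2014}, as is the idea of rewarding a hospital with transplants for its hard pairs. Their rewards depend on which pairs of each type a hospital could match internally. Mine depend only on counts of blood types, pooled across A and B. \cite{tp2015} study a similar model with hospitals of moderate to large size, and their incentive analysis assumes that certain subgraphs contain perfect matchings. In contrast, I impose nothing on a hospital's internal graph, and small and large hospitals can share one market.

Other papers weaken the distributional assumptions and obtain weaker guarantees. \cite{afkp2015} give a strategyproof mechanism for two-way exchange that attains half of the optimum on every graph. \cite{bchppv2017} obtain individual rationality and near efficiency when the ownership of pairs is random, and they describe stronger incentive results than those of \cite{ar2014} and \cite{tp2015} as a central open problem. \cite{bg2021} obtain approximate incentive compatibility for chains in a semi-random model, and \cite{cn2026} use altruistic donors to restore core stability.

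Credits have been proposed before. \cite{hdhss2015} carry credits across matching rounds. \cite{aaafk2019} argue, in a model of hospitals that take rewards as given, that a submitted pair should earn points based on its marginal product. The credits here are marginal products of that kind, but they must be redeemed in a single finite market, by a hospital that can combine withheld pairs with reported pairs left unmatched. Finally, using a small lottery to overcome a still smaller gain from lying is a familiar device \citep{am1992,nst2012}, and the last step of the feasibility proof is the perfect matching argument of \cite{er1964}.

\section{Game Structure}
\label{sec:model}

\paragraph{Pairs}
Each person has a blood type $X\in\{O,A,B,AB\}$ with probability $\mu_X>0$. A donor of type $Y$ is \textit{blood compatible} with a patient of type $X$ if $Y=O$, $X=AB$, or $X=Y$. Each patient also has a sensitivity $\gamma$, drawn independently from a distribution on $[0,1-p]$ with mean $\bar\gamma>0$, where $p>0$. Given sensitivities, a patient is tissue incompatible with a donor with probability $\gamma$, independently across all patient--donor combinations. A transplant requires both kinds of compatibility.

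A \textit{pair} consists of an independently drawn patient and donor, conditioned on their being incompatible. It has type $\ty XY$ if the patient has blood type $X$ and the donor has blood type $Y$. The probability of this type is
\begin{equation}\label{eqn:q}
q_{\ty XY}=\begin{cases}\bar\gamma\,\mu_X\mu_Y/Z & \text{if a $Y$ donor is blood compatible with an $X$ patient},\\ \mu_X\mu_Y/Z & \text{otherwise},\end{cases}
\end{equation}
where $Z$ is a normalizing constant. Throughout, I assume
\begin{equation}\label{eqn:assumption}
\mu_O>\mu_{AB}\qquad\text{and}\qquad \bar\gamma(1-\mu_{AB})<\mu_A+\mu_B .
\end{equation}
This ensures that the pairs usually called underdemanded are on the long side of the market. It holds, for example, if $\bar\gamma\le 2/5$ and $\mu_{AB}<\mu_O\le\frac32\mu_A$. All constants below, including those in $O(\cdot)$, depend only on $\mu$, $\bar\gamma$ and $p$.

\paragraph{Hospitals}
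There are $n$ hospitals. Hospital $h$ has a pool $V_h$ of $c_h\ge1$ independently drawn pairs. Write $\mathcal V$ for the set of all pairs, $m=\sum_h c_h$ for its size, and $\bar c=\max_h c_h$. A hospital privately observes the characteristics of its own pairs and the compatibilities among them.

\paragraph{Actions}
An \textit{exchange} is a cycle of pairs in which each donor is compatible with the next patient. An \textit{allocation} is a collection of disjoint exchanges of length two or three. Each hospital reports a subset of its pool. The platform observes the characteristics and compatibilities of the reported pairs, and a \textit{mechanism} chooses an allocation among them, possibly at random. Each hospital then carries out a largest allocation among its own unmatched pairs, whether or not it reported them.

\paragraph{Outcomes and Payoffs}
A hospital's payoff is the number of its pairs matched in the two stages together. Let $\nu(V)$ be the largest number of pairs matched by an allocation within $V$. A mechanism is \textit{individually rational} if a hospital that reports its whole pool always obtains at least $\nu(V_h)$. The \textit{loss} is the largest number of pairs in $\mathcal V$ that disjoint exchanges of any length could match, minus the number actually matched. The solution concept is Bayes--Nash equilibrium.

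\subsection{Motivating Examples}

Two small pools show what a reward scheme has to handle.

\paragraph{Free riding:} A hospital has one $\ty AO$ pair and two $\ty OA$ pairs, either of which can exchange with it. Suppose that the platform matches every $\ty AO$ pair and matches each $\ty OA$ pair with probability $r<1/2$. Reporting everything yields $1+2r$ transplants, while staying out yields two.

\paragraph{Conversion:} A hospital has pairs $\ty BO$, $\ty OA$ and $\ty AB$ that form an exchange. Rewarding a $\ty BO$ pair with a transplant for an $\ty OB$ pair is worthless to this hospital, which can use its $\ty BO$ pair to transplant an $\ty OA$ pair. Rewards must therefore be convertible across types, and conversion must not exhaust the supply for any one type.

\section{Cooperative Benchmark}
\label{sec:coop}

I divide the \textit{hard} pairs into three classes. Class 1 consists of $\ty OA$ and $\ty OB$, class 2 of $\ty A{AB}$ and $\ty B{AB}$, and class 3 of $\ty O{AB}$. All other pairs are \textit{easy}. The types $\ty AO$, $\ty BO$ and $\ty{AB}O$ earn a \textit{credit of kind 1}, and the types $\ty{AB}A$, $\ty{AB}B$ and $\ty{AB}O$ earn a \textit{credit of kind 2}. Thus only easy pairs earn credits, and an $\ty{AB}O$ pair earns one of each kind.

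For a set $P$ of pairs, let $e(P)$ count its easy pairs, $u_j(P)$ its pairs of class $j$, and $s_j(P)$ its credits of kind $j$. Define
\[ \Phi(P)=e(P)+s_1(P)+s_2(P)\le 3|P|. \]

\begin{lemma}\label{lem:cut}
If $P$ is a disjoint union of exchanges of any length, then
\begin{equation}\label{eqn:cut}
u_j(P)+u_3(P)\le s_j(P),\qquad j=1,2.
\end{equation}
Consequently $|P|\le\Phi(P)-u_3(P)$.
\end{lemma}
\begin{proof}
An O patient must receive from an O donor, so $P$ has at least as many O donors as O patients. Cancelling the $\ty OO$ pairs gives \eqref{eqn:cut} for $j=1$. An AB donor must give to an AB patient, which gives the case $j=2$ in the same way. Adding the two inequalities yields the last claim.
\end{proof}

Define the \textit{shortfall} $\Lambda$ as $\Phi(\mathcal V)$ minus the number of pairs matched. By Lemma \ref{lem:cut}, the loss is at most $\Lambda$. Corollary \ref{cor:benchmark} below shows that the two differ by $o(m)$ in expectation.

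For $j=1,2$, let $\bar s_j$ and $\bar u_j$ be the probabilities that a pair earns a credit of kind $j$ and that it is in class $j$. By \eqref{eqn:q} and \eqref{eqn:assumption},
\[ \theta_1:=\frac{\bar s_1}{\bar u_1}=\frac{\bar\gamma(1-\mu_O)}{\mu_A+\mu_B}<1,\qquad \theta_2:=\frac{\bar s_2}{\bar u_2}=\frac{\bar\gamma(1-\mu_{AB})}{\mu_A+\mu_B}<1 . \]

\section{Credit Mechanism}
\label{sec:mech}

Lemma \ref{lem:cut} suggests charging one credit of kind $j$ for a pair of class $j=1,2$, and one credit of each kind for a pair of class 3. Suppose that a hospital reports $V'$ and inherits a stock $b=(b_1,b_2)$ of credits. With $u_j$ and $s_j$ evaluated at $V'$, its \textit{quotas} are
\begin{equation}\label{eqn:quota}
\begin{aligned}
x_j&=\min\{u_j,\ s_j+b_j\},\qquad j=1,2,\\
x_3&=\min\{u_3,\ s_1,\ s_2,\ s_1+b_1-x_1,\ s_2+b_2-x_2\}.
\end{aligned}
\end{equation}
The \textit{credit mechanism} has a single parameter $R$ and runs as follows.
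\begin{enumerate}
\item Order the $n$ hospitals uniformly at random. If the last one reported $k$ pairs, admit it with probability $k/(k+1)$. Admit all the others.
\item Start with $b=(0,0)$ and assign quotas \eqref{eqn:quota} to the admitted hospitals in order. A hospital whose predecessors reported fewer than $R$ pairs in total is a \textit{reserve hospital}, and the stock after its turn remains $(0,0)$. After any other hospital's turn, replace $b_j$ by $b_j+s_j-x_j-x_3$ for $j=1,2$.
\item The market \textit{clears} if some allocation matches all reported easy pairs of each admitted hospital, exactly $x_j$ of its reported pairs in each class $j$, and no other pairs. In that case carry out any such allocation. Otherwise match no one.
\end{enumerate}

Fix a constant $C$. Call a profile of hospital sizes \textit{$R$-thick} if
\begin{equation}\label{eqn:thick}
C\sqrt{m(\bar c+\ln m)}\ \le\ R\ \le\ m/C .
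\end{equation}
Some $R$ satisfies \eqref{eqn:thick} whenever $\bar c+\ln m\le m/C^4$.

\begin{theorem}\label{thm:ic}
The credit mechanism is individually rational. If $C$ is sufficiently large, then for every $R$-thick size profile, full reporting is a Bayes--Nash equilibrium. Specifically, when the other hospitals report fully, doing so is a best response for hospital $h$ at every realization of $V_h$.
\end{theorem}

\subsection{Discussion}

The mechanism makes no use of $\mu$, the distribution of sensitivities, or any hospital's true size. The last point matters, since a platform that knew $c_h$ could simply refuse shorter reports. Theorem \ref{thm:ic} holds separately for each size profile. It therefore also holds when sizes are private, under any beliefs supported on $R$-thick profiles.

The reserve and the admission lottery have different roles. The reserve gives the platform room to correct random imbalances between blood types A and B, so that the market almost always clears. The lottery deals with the small chance that it does not. Without the lottery, a hospital might withhold pairs only to make clearing slightly more likely.

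\subsection{Best Response Problem}

I first fix the inherited stock and suppose that the market clears. Let
\[ F(V,b)=e(V)+x_1+x_2+x_3, \]
with the quotas computed from the report $V$.

\begin{lemma}\label{lem:br}
Suppose that a hospital with pool $V$ reports $V'\subseteq V$, is admitted, and inherits $b$. If the market clears, its payoff is at most $F(V,b)$, with equality if $V'=V$. Moreover, $F(V,b)$ is nondecreasing in $b$, constant over $b\ge(|V|,|V|)$, and satisfies $\nu(V)\le F(V,b)\le|V|$.
\end{lemma}
\begin{proof}
Let $\mathcal Y(V,b)$ be the set of nonnegative integer vectors $(y_1,y_2,y_3)$ with $y_j\le u_j(V)$ for $j=1,2,3$ and
\[ y_j+y_3\le s_j(V)+b_j,\qquad y_3\le s_j(V),\qquad j=1,2. \]
The quota vector $x$ for the report $V$ lies in this set, and it maximizes the sum of the coordinates. To see this, take $y\in\mathcal Y(V,b)$ and note that $y_1\le x_1$ and $y_2\le x_2$. If also $y_3\le x_3$, there is nothing to prove. Otherwise $x_3<\min\{u_3,s_1,s_2\}$, so $x_3=s_j+b_j-x_j$ for some $j\in\{1,2\}$. Then $y_j+y_3\le x_j+x_3$, which again suffices. Monotonicity, constancy and the bound $F(V,b)\le|V|$ follow from this characterization.

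Now let $x'$ be the quota vector for $V'$, and let $P$ be the set that the hospital matches in the second stage. The platform matched every easy pair of $V'$, so the easy pairs of $P$ lie outside $V'$. Hence
\[ e(V')+e(P)\le e(V),\qquad s_j(V')+s_j(P)\le s_j(V). \]
Set $y_j=x_j'+u_j(P)$. No pair is matched twice, so $y_j\le u_j(V)$. Adding \eqref{eqn:cut} to the constraints satisfied by $x'\in\mathcal Y(V',b)$ shows that $y\in\mathcal Y(V,b)$. The payoff is therefore
\[ e(V')+e(P)+y_1+y_2+y_3\le F(V,b). \]
If $V'=V$, the platform alone delivers $F(V,b)$. The same calculation with $V'=\emptyset$ gives $\nu(V)\le F(V,b)$.
\end{proof}

The next lemma replaces the regularity assumption. Let $L_j$ be the number of credits of kind $j$ that admitted hospitals earn and no one spends.

\begin{lemma}\label{lem:clear}
There are constants $K,\kappa,C_0>0$ with the following property. Suppose that $C\ge C_0$, the size profile is $R$-thick, and all hospitals report fully. Conditional on any realization of any one hospital's pool, with probability at least $1-Ke^{-\kappa R^2/m}$ the market clears and $L_1,L_2\le3R$.
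\end{lemma}

\paragraph{Proof Intuition} The credit accounts balance donors against patients for blood types O and AB. Because the quotas treat A and B alike, those two types balance in expectation. The platform removes the remaining discrepancy by choosing which class 1 pairs to serve at the reserve hospitals and where to send their spare O donors. A balanced collection of types can then be cut into cycles of length two and three, and the cycles can be filled with tissue compatible pairs one type at a time. The Appendix gives the full argument.

\begin{proof}[Proof of Theorem \ref{thm:ic}]
A hospital that reports its whole pool $V$ receives $F(V,b)$ if it is admitted and the market clears, and $\nu(V)$ otherwise. Individual rationality follows from Lemma \ref{lem:br}.

Fix hospital $h$ with pool $V$ of size $c$, and let the others report fully. The stock $b$ at $h$'s position depends only on the order and on the pools of its predecessors. Put $g(b)=F(V,b)-\nu(V)\in\{0,\dots,c\}$ and
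\[ G(k)=\E\left[g(b)\left(\mathbf 1\{h\text{ is not last}\}+\frac{k}{k+1}\mathbf 1\{h\text{ is last}\}\right)\right]. \]
By Lemma \ref{lem:br}, reporting a proper subset yields at most $\nu(V)+G(c-1)$ in expectation, however it affects clearing. If $g(c,c)=0$, then $g$ vanishes identically, and individual rationality shows that full reporting is optimal.

Suppose instead that $g(c,c)\ge1$. By Lemma \ref{lem:clear}, full reporting yields at least
\[ \nu(V)+G(c)-cKe^{-\kappa R^2/m}. \]
Consider an order in which $h$ is last, and take the shortest run of hospitals immediately before $h$ that holds at least $\bar c$ pairs. This run holds fewer than $2\bar c$ pairs. For large $C$, \eqref{eqn:thick} gives $m-3\bar c\ge R$, so the run contains no reserve hospital. With probability at least $q_{\ty{AB}O}^{2\bar c}$, all of its pairs have type $\ty{AB}O$, in which case $b\ge(c,c)$ and $g(b)\ge1$. Hence
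\[ G(c)-G(c-1)\ \ge\ \frac{q_{\ty{AB}O}^{2\bar c}}{n\,c(c+1)}\ \ge\ \frac{q_{\ty{AB}O}^{2\bar c}}{2m^3}. \]
Since $R^2/m\ge C^2(\bar c+\ln m)$, a sufficiently large $C$ ensures that
\begin{equation}\label{eqn:small}
Ke^{-\kappa R^2/m}<\frac{q_{\ty{AB}O}^{2\bar c}}{2m^4}.
\end{equation}
Full reporting is then strictly better than any other report.
\end{proof}

From now on, $C$ is fixed large enough for this proof.

\section{Efficiency}
\label{sec:eff}

Up to lower order terms, the mechanism loses a transplant only when it matches an $\ty O{AB}$ pair, whose two credits could have served two other hard pairs. To quantify this, define
\[ \rho=1-\left(\sqrt{\bar u_1}-\sqrt{\bar s_1}\right)^2\in(0,1),\qquad \ell(c)=q_{\ty O{AB}}\,\bar s_2\,(c-1)\rho^{c-2}. \]

\begin{theorem}\label{thm:loss}
For every $R$-thick size profile, under full reporting,
\[ \E[\Lambda]\ \le\ \min\Big\{q_{\ty{AB}O}\,m,\ \sum_h c_h\,\ell(c_h)\Big\}+7R . \]
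\end{theorem}

For example, take $(\mu_O,\mu_A,\mu_B,\mu_{AB})=(0.48,0.34,0.14,0.04)$ and $\bar\gamma=0.2$. Then $q_{\ty{AB}O}\approx0.78\%$. In comparison, $\ell$ peaks at $\ell(8)\approx0.18\%$, and $\ell(50)\approx0.003\%$.

The proof uses the fact that the stock of credits stays small.

\begin{lemma}\label{lem:stock}
Under full reporting, given the order and the admission decision, the stock at any position satisfies $\Pp(b_j\ge k)\le\theta_j^k$ for all integers $k\ge0$. Given also one hospital's pool, $\Pp(b_j\ge k+\bar c)\le\theta_j^k$.
\end{lemma}
\begin{proof}
Each turn takes $b_j$ to at most $\max\{0,b_j+s_j-u_j\}$. Read the preceding pairs backward, and let a random walk $Q_t$ step up at each credit of kind $j$ and down at each pair of class $j$. By induction, $b_j\le\max_{t\ge0}Q_t$. Since $\bar s_j/\theta_j+\bar u_j\theta_j=\bar s_j+\bar u_j$, the process $\theta_j^{-Q_t}$ is a positive martingale starting at one. The maximal inequality gives the first claim. Deleting one hospital's pairs changes every partial sum by at most $\bar c$, which gives the second.
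\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loss}]
Condition on the order and the admission decision, and let $W$ be the sum of the class 3 quotas. Summing over admitted hospitals, $\sum x_j=\sum s_j-W-L_j$ for $j=1,2$. If the market clears, the number of pairs that the platform matches is therefore $\sum\Phi(V_h)-W-L_1-L_2$. An excluded hospital has $\Phi(V_h)\le3\bar c$. On the event in Lemma \ref{lem:clear}, it follows that
\begin{equation}\label{eqn:account}
\Lambda\le W+6R+3\bar c .
\end{equation}
By \eqref{eqn:small}, that event fails with probability at most $1/m$, and $\Lambda\le3m$ always. As $3\bar c+3\le R$, we get $\E[\Lambda]\le\E[W]+7R$. It remains to bound $\E[W]$ in two ways.

For the first bound, consider one hospital and condition on the pools of its predecessors, on $s_1$, and on $k=u_1+u_3$. Each of these $k$ pairs is in class 3 with probability $\pi=\mu_{AB}/(1-\mu_O)$. Let $y=\min\{k,s_1+b_1\}$. If $k\ge1$, then \eqref{eqn:quota} gives $x_1\ge yu_1/k$ and $x_1+x_3\le y$, so $x_3\le yu_3/k$. Hence the variable $M_h=(1-\pi)x_3-\pi x_1$ has nonpositive conditional mean. Since $\sum(x_1+x_3)\le s_1(\mathcal V)$,
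\begin{equation}\label{eqn:super}
W\le\pi s_1(\mathcal V)+\sum_hM_h .
\end{equation}
Thus $\E[W]\le\pi\bar s_1m=q_{\ty{AB}O}\,m$.

For the second bound, consider a hospital of size $c$. If $x_3\ge1$, then $s_2\ge1$ and $s_1+b_1>u_1$. Therefore
\[ x_3\le u_3\,s_2\,\mathbf 1\{b_1+s_1-u_1\ge1\}. \]
The product $u_3s_2$ counts the ways to choose an $\ty O{AB}$ pair and a different pair that earns a credit of kind 2. Each of the $c(c-1)$ ordered choices qualifies with probability $q_{\ty O{AB}}\bar s_2$, and the two chosen pairs then contribute at most one to $s_1-u_1$. Let $Q$ be the contribution of the other $c-2$ pairs, which is independent of $b_1$. By Lemma \ref{lem:stock},
\[ \Pp(b_1+Q\ge0)\le\E\big[\min\{1,\theta_1^{-Q}\}\big]\le\E\big[\theta_1^{-Q/2}\big]=\left(1-\bar s_1-\bar u_1+2\sqrt{\bar s_1\bar u_1}\right)^{c-2}=\rho^{c-2}. \]
So $\E[x_3]\le c\,\ell(c)$, and summing over hospitals completes the proof.
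\end{proof}

The conjecture of \cite{ar2014} concerns bounded sizes and a loss bound that holds with high probability. It follows with an exact equilibrium in place of an approximate one.

\begin{corollary}\label{cor:ar}
Fix any upper bound on hospital sizes and set $R=n^{2/3}$. For all sufficiently large $n$, full reporting is a Bayes--Nash equilibrium of the credit mechanism. With probability tending to one, the loss is at most $q_{\ty{AB}O}\,m+O(n^{2/3})$.
\end{corollary}
\begin{proof}
Since $n\le m\le\bar cn$, condition \eqref{eqn:thick} holds for large $n$, and Theorem \ref{thm:ic} applies. The $M_h$ in \eqref{eqn:super} are bounded supermartingale differences. By the Azuma--Hoeffding inequality, with probability tending to one, $\sum_hM_h\le R$ and $s_1(\mathcal V)\le\bar s_1m+R$. Now use \eqref{eqn:account} and Lemma \ref{lem:clear}.
\end{proof}

\subsection{Unavoidable Losses}

Theorem \ref{thm:loss} also shows that the benchmark $\Phi$ is nearly attainable when incentives are ignored.

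\begin{corollary}\label{cor:benchmark}
A pool $V$ of $k\ge2$ independently drawn pairs satisfies $\E[\Phi(V)-\nu(V)]=O(\sqrt{k\ln k})$.
\end{corollary}
\begin{proof}
For large $k$, treat each pair as its own hospital and apply Theorem \ref{thm:loss} with $R=C\sqrt{k(1+\ln k)}$, noting that $\ell(1)=0$. The remaining values of $k$ are absorbed in the constant.
\end{proof}

\begin{proposition}\label{prop:lower}
Suppose that every hospital has two pairs. In every Bayes--Nash equilibrium of every mechanism, the expected loss is at least
\[ p^2\,q_{\ty O{AB}}\,q_{\ty{AB}O}\,m-O(\sqrt{m\ln m}). \]
\end{proposition}
\begin{proof}
With probability at least $2p^2q_{\ty O{AB}}q_{\ty{AB}O}$, a hospital has an $\ty O{AB}$ pair and an $\ty{AB}O$ pair that can exchange with each other. Such a hospital can secure two transplants by reporting nothing, so in equilibrium both of its pairs are matched almost surely. By Lemma \ref{lem:cut}, each matched $\ty O{AB}$ pair adds one to the shortfall. Sum over the $m/2$ hospitals and apply Corollary \ref{cor:benchmark} to $\mathcal V$.
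\end{proof}

To compare the two bounds, note that $(c-1)\rho^{c-2}\le1/(1-\rho)$ and $\bar s_2\le q_{\ty{AB}O}/\mu_O$. Thus, for every $c$,
\[ \ell(c)\le\frac{q_{\ty O{AB}}\,q_{\ty{AB}O}}{\mu_O(1-\rho)} . \]
This is within a factor $1/(p^2\mu_O(1-\rho))$ of the rate in Proposition \ref{prop:lower}. The factor stays bounded as $\mu_{AB}\to0$, with the sensitivity distribution fixed and the other frequencies bounded away from zero. Hence the smallest asymptotic loss per pair that can be guaranteed across hospital sizes has order exactly $\mu_{AB}^2$.

\section{Extension: Dominant Hospitals}
\label{sec:ext}

Thickness rules out a hospital that holds a large share of the market. Such a hospital is nearly self-sufficient, so a platform with coarse information about sizes can leave it to match internally. Let $M$ be the least power of two with $M\ge m$, let $R=C\sqrt{M(\sqrt M+\ln M)}$, and call a hospital \textit{large} if it has more than $\sqrt M$ pairs. Suppose that the platform knows $M$, which hospitals are large, and whether the others hold at least $CR$ pairs in total.

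\begin{proposition}\label{prop:dominant}
With this information, there is an individually rational mechanism such that, for every size profile with $m\ge2$, full reporting is a Bayes--Nash equilibrium and
\[ \E[\Lambda]\le\min\Big\{q_{\ty{AB}O}\,m,\ \sum_hc_h\,\ell(c_h)\Big\}+O\big(m^{3/4}\sqrt{\ln m}\big). \]
\end{proposition}
\begin{proof}
Ignore the reports of the large hospitals. Each then obtains $\nu(V_h)$ whatever it reports. By Corollary \ref{cor:benchmark}, their expected shortfall per pair is $O(M^{-1/4}\sqrt{\ln M})$. If the other hospitals hold at least $CR$ pairs, their size profile is $R$-thick. Run the credit mechanism among them and apply Theorems \ref{thm:ic} and \ref{thm:loss}. Otherwise ignore their reports as well, at a shortfall of at most $3CR$. Since $R=O(m^{3/4})$, the bound holds in both cases.
\end{proof}

\section{Conclusion}
\label{sec:conc}

In the standard large market model, free riding by hospitals can be eliminated without money and without a regularity condition on their sizes. It suffices to return to each hospital the use of the O donors and AB patients that it contributes, and to pass on whatever it cannot use. The only first order cost comes from matching $\ty O{AB}$ pairs, and Proposition \ref{prop:lower} shows that some of this cost can be forced by participation alone.

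The results are asymptotic, and I have not tried to make the constant $C$ small enough for existing platforms. They establish that full participation is an equilibrium, but not that it is the only one. They also rely on tissue compatibility having probability bounded away from zero. With many highly sensitized patients the graph is sparse and long chains matter \citep{agrr2012}. Whether a small number of credits can sustain participation in such markets remains open.

\newpage

\newpage

\appendix

\section{Omitted Proofs}

\subsection*{Proof of Lemma \ref*{lem:clear}}

Fix a hospital $h$ and its pool. Also fix the order and the admission decision, which under full reporting are independent of the characteristics of all pairs. Call a pair \textit{free} if it belongs to an admitted hospital other than $h$. The free pairs are independent draws, and there are at least $m-2\bar c$ of them.

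Condition \eqref{eqn:thick} implies $\bar c\le R/C^3$, $R\le m/C$ and $m\ge C^4$. By choosing $C_0$ large, I may therefore assume that $\bar c/R$, $R/m$ and $1/m$ are as small as needed. None of the other constants in the proof depends on $C$. Call an event \textit{likely} if it fails with probability at most $Ke^{-\kappa R^2/m}$ for some constants $K,\kappa>0$. Since $R^2/m\le R\le m$, a failure probability that is exponentially small in $R$ or in $m$ suffices. The proof intersects a bounded number of likely events.

\paragraph{Step 1: Unspent credits.}
The reserve hospitals are all admitted and hold between $R$ and $R+\bar c$ pairs. Hence $L_j$ is at most $R+\bar c$ plus the final stock of kind $j$. By Lemma \ref{lem:stock}, it is likely that $L_1,L_2\le3R$.

\paragraph{Step 2: Room for adjustment.}
For each reserve hospital other than $h$, define
\[ z=(s_1-x_1-x_3)+\min\{x_1,\ u_1-x_1\}. \]
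The first term counts its unspent credits of kind 1. The second counts the disjoint substitutions that can be made between its served and unserved class 1 pairs. Reserve hospitals inherit nothing, so these variables are independent.

I claim that there is $\delta\in(0,1)$ such that a hospital of any size $c$ has
\[ \Pp(z<\delta c)\le e^{-\delta c}. \]
Since $0<\bar s_1<\bar u_1$, Hoeffding's inequality gives $\delta$ and $c_0$ such that, for $c\ge c_0$, both $s_1\ge\delta c$ and $u_1-s_1\ge\delta c$ hold with probability at least $1-e^{-\delta c}$. In that case $x_1=s_1$ and $z\ge\delta c$. For $c<c_0$, with probability at least $q_{\ty AO}^{c_0}$ all pairs have type $\ty AO$, and then $z=c$. Decreasing $\delta$ proves the claim.

It follows that $\E[e^{-z}]\le1-(1-e^{-\delta c})^2$. The right side is below one for each $c$ and is at most $2e^{-\delta c}$. So there is $\eta>0$ such that it is at most $e^{-4\eta c}$ for all $c\ge1$. The hospitals in question hold at least $R-\bar c\ge R/2$ pairs, and Markov's inequality gives
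\[ \Pp\Big(\sum z<\eta R\Big)\le e^{\eta R}e^{-2\eta R}. \]
Thus it is likely that $\sum z\ge\eta R$.

\paragraph{Step 3: Balancing the blood types.}
Consider the four families of types
\begin{align*}
\mathcal F_1&=\{\ty OA,\ \ty OB\}, & \mathcal F_1'&=\{\ty AO,\ \ty BO\},\\
\mathcal F_2&=\{\ty A{AB},\ \ty B{AB}\}, & \mathcal F_2'&=\{\ty{AB}A,\ \ty{AB}B\}.
\end{align*}
In each family, say that the first type has \textit{color} $A$ and the second has color $B$. Condition on the family of each free pair that belongs to one, and on the type of every other free pair. This determines the quotas, the $L_j$ and the variables $z$, so I may assume the conclusions of Steps 1 and 2. By \eqref{eqn:q}, the colors of the free pairs remain independent, and in every family the color is $B$ with the same probability
\[ \beta=\frac{\mu_B}{\mu_A+\mu_B}. \]

From each admitted hospital, select all easy pairs and the first $x_j$ pairs of each class $j$, in the order in which they were drawn. Add to the selection $L_1$ \textit{dummy} pairs in $\mathcal F_1$ and $L_2$ dummy pairs in $\mathcal F_2$, colored independently with the same law. Write $N_{\ty XY}$ for the number of selected pairs of type $\ty XY$ and $N(\mathcal F)$ for the number in a family. Every credit is now assigned to a real or dummy pair, so each family has at most $m$ selected members and
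\begin{equation}\label{eqn:D}
N(\mathcal F_1)-N(\mathcal F_1')=N(\mathcal F_2)-N(\mathcal F_2')=D,\qquad\text{where } D=N_{\ty{AB}O}-N_{\ty O{AB}} .
\end{equation}
Equivalently, the selection has as many O donors as O patients, and as many AB donors as AB patients.

Still without looking at colors, form disjoint \textit{couples} as follows. At each reserve hospital other than $h$, couple $\min\{x_1,u_1-x_1\}$ selected class 1 pairs with unselected class 1 pairs of that hospital. Couple each dummy in $\mathcal F_1$ with a new, unselected and independently colored dummy in $\mathcal F_1$. By Step 2 there are at least $\eta R$ couples. Replacing the selected member of a couple by the other member preserves the quotas and \eqref{eqn:D}. It raises $N_{\ty OB}$ by one with probability $\beta(1-\beta)$ and lowers it by one with the same probability.

Let $\varepsilon=\beta(1-\beta)\eta/12$. By Hoeffding's inequality, and because $2\bar c\le\varepsilon R/2$, each of the following events is likely:
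\begin{enumerate}
\item[(i)] at least $6\varepsilon R$ couples would raise $N_{\ty OB}$, and at least $6\varepsilon R$ would lower it;
\item[(ii)] in each family $\mathcal F$, the number of selected pairs of color $B$ is within $\varepsilon R$ of $\beta N(\mathcal F)$;
\item[(iii)] for each easy type, $N_{\ty XY}$ is within $\varepsilon R$ of $q_{\ty XY}\,m$.
\end{enumerate}
Here (i) and (ii) use the conditional law of the colors, and (iii) uses the unconditional law of the free pairs.

The excess of B donors over B patients in the selection is
\[ (N_{\ty OB}-N_{\ty BO})-(N_{\ty B{AB}}-N_{\ty{AB}B})+(N_{\ty AB}-N_{\ty BA}). \]
By \eqref{eqn:D} and (ii), each of the first two brackets is within $2\varepsilon R$ of $\beta D$. By (iii) and $q_{\ty AB}=q_{\ty BA}$, the third is at most $2\varepsilon R$ in absolute value. The excess is thus at most $6\varepsilon R$ in absolute value, and by (i) it can be made zero through replacements within couples. Blood types O, AB and B are then balanced, and hence so is A.

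Next remove the dummies. Delete each dummy $\ty OX$, where $X\in\{A,B\}$, and relabel one real $\ty XO$ pair as $\ty XX$. Delete each dummy $\ty X{AB}$, and relabel one real $\ty{AB}X$ pair as $\ty XX$. There are enough real pairs by (iii) and Step 1, and each operation preserves balance. A relabeled donor is truly O and a relabeled patient is truly AB. Therefore a donor and a patient with the same label are always blood compatible.

From now on, types refer to labels. The selection consists of real pairs and meets every quota. The replacements and relabelings changed each count by $O(R)$, so
\begin{equation}\label{eqn:balance}
\sum_YN_{\ty XY}=\sum_YN_{\ty YX}\qquad\text{for every blood type }X,
\end{equation}
and
\begin{equation}\label{eqn:diffs}
\begin{gathered}
N_{\ty A{AB}}-N_{\ty{AB}A}=(1-\beta)D+O(R),\qquad N_{\ty B{AB}}-N_{\ty{AB}B}=\beta D+O(R),\\
N_{\ty AB}-N_{\ty BA}=O(R).
\end{gathered}
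\end{equation}

Call the types $\ty O{AB}$, $\ty A{AB}$ and $\ty B{AB}$ \textit{exceptional}. There is a constant $\alpha>0$ such that every other type has at least $\alpha m$ selected pairs. For easy types this follows from (iii). For $\ty OA$ and $\ty OB$ it follows from (ii), because \eqref{eqn:D} shows that the original selection had
\[ N(\mathcal F_1)\ \ge\ N(\mathcal F_1')-N(\mathcal F_2')\ =\ \frac{\bar\gamma(\mu_A+\mu_B)(\mu_O-\mu_{AB})}{Z}\,m+O(R), \]
and $\mu_O>\mu_{AB}$.

\paragraph{Step 4: Cutting the types into short cycles.}
A \textit{template} is a cyclic list of two or three \textit{slots}. Each slot has a type, and its donor type equals the patient type of the next slot. I construct templates that together have exactly $N_{\ty XY}$ slots of each type $\ty XY$.

For all $X,Y\in\{A,B,AB\}$ with $N_{\ty XY}>N_{\ty YX}$, take $N_{\ty XY}-N_{\ty YX}$ copies of the triangle
\[ (\ty OX,\ \ty XY,\ \ty YO). \]
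For $X\ne O$, let $a_X$ and $a_X'$ be the numbers of $\ty OX$ and $\ty XO$ slots in these triangles. By \eqref{eqn:balance},
\[ a_X-a_X'=\sum_{Y\ne O}(N_{\ty XY}-N_{\ty YX})=N_{\ty OX}-N_{\ty XO}. \]
So the remainders $N_{\ty OX}-a_X$ and $N_{\ty XO}-a_X'$ are equal, and it suffices to show that one of them is nonnegative.

Suppose that $X\in\{A,B\}$. The triangles that contain both $X$ and $AB$ contribute to only one of $a_X$ and $a_X'$. By \eqref{eqn:diffs}, the other is $O(R)$ and hence below $\alpha m$, as required. Now suppose that $X=AB$. If the first two differences in \eqref{eqn:diffs} do not have opposite signs, then one of $a_X$ and $a_X'$ is zero. If they have opposite signs, then $D=O(R)$, so $a_X'=O(R)\le N_{\ty{AB}O}$.

For every $X\ne Y$, equally many slots of types $\ty XY$ and $\ty YX$ remain to be created. Put them in templates of length two. Finally, split the slots of each type $\ty XX$ into templates of length three and at most two templates of length two.

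Partition the slots into \textit{groups}. Each type $\ty XY$ with $X\ne Y$ forms one group. Each type $\ty XX$ forms three groups, according to whether the slot comes first, second or third in its template. By construction, a template has at most one slot in each group and at most one exceptional slot. Each group that is not exceptional has at least $\alpha m/4$ slots. Assign the selected pairs of each type to the corresponding groups in any fixed way, so that each group has as many pairs as slots.

\paragraph{Step 5: Tissue compatibility.}
Condition on all blood types and sensitivities, all compatibilities within hospitals, and the choices made so far. Tissue compatibilities between pairs at different hospitals are still independent, and each holds with probability at least $p$.

Fill the exceptional slots arbitrarily with pairs of the right types. Then fill the other groups one at a time. Consider a group with $N\ge\alpha m/4$ slots and $N$ pairs. A pair is \textit{eligible} for a slot if no pair already placed in that slot's template belongs to the same hospital. Each slot has at most $2\bar c$ ineligible pairs, and each pair is ineligible for at most $\bar c$ slots. Both numbers are at most $N/4$.

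An eligible pair \textit{fits} a slot if the transplants that the template requires between it and the pairs already placed are tissue compatible. There are at most two such transplants, and none has been examined at an earlier stage. Different combinations of a pair and a slot involve different transplants, since each template has at most one slot in the group. Given the earlier stages, eligible combinations therefore fit independently, each with probability at least $p^2$.

Suppose that the pairs cannot be matched one to one with slots that they fit. By Hall's theorem, there are then a set of pairs and a set of slots, with sizes summing to $N+1$, between which nothing fits. If the smaller set has $t$ elements, there are at most $2N^{2t}$ choices for the two sets. The larger set has at least $N/2$ elements, so the two sets contain at least $tN/4$ eligible combinations. The probability of failure is thus at most
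\[ 2\sum_{t\ge1}\left(N^2e^{-p^2N/4}\right)^t, \]
which is exponentially small in $m$. There are at most $24$ groups, so it is likely that all of them are filled.

Each filled template is an exchange of length two or three. Together these exchanges match exactly the selected pairs, so the market clears. \hfill\qedsymbol

\end{document}
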